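\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of the generalized Gell-Mann formula\\
for $sl(n,\R)$ and $su(n)$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Gell-Mann formula of Salom and \v Sija\v cki gives the
$sl(n,\R)$ and $su(n)$ generators as operators on the $Spin(n)$ manifold,
depending on $n-1$ complex parameters. Its validity is proved here for all
$n$ and all parameter values, on tensorial and spinorial functions alike. The
formula is identified with the condition that a certain matrix be triangular.
The commutation relations then follow from the Leibniz rule and the fact that
a commutator of triangular matrices is strictly triangular. No product
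identity for Wigner functions, Iwasawa decomposition or induced representation
is needed. The closed form of the matrix elements is recovered, and every
irreducible representation is shown to occur as a subquotient.
\end{abstract}

\section{Introduction}

An In\"on\"u-Wigner contraction \cite{IW} of a symmetric Lie algebra
$\mathcal M+\mathcal T$ keeps the subalgebra $\mathcal M$ and replaces the
generators $T\in\mathcal T$ by commuting ones, $U$. The Gell-Mann formula
\cite{Hermann} attempts to recover the original generators as
\begin{equation}\label{GM}
T=\frac{i\alpha}{\sqrt{U\cdot U}}\,[C_2(\mathcal M),U]+\sigma U ,
\end{equation}
where $C_2$ is the quadratic Casimir operator and $\alpha,\sigma$ are
constants. For $sl(n,\R)$ contracted with respect to $so(n)$, this succeeds
only in special representations \cite{SSvalid}.

Salom and \v Sija\v cki removed the restriction, first for $n\le5$ \cite{SS5}
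and then for all $n$ \cite{SS}, by using both the left and the right rotations
of the $Spin(n)$ manifold. Their proof is a computation in components. Each
generator is split into $n-1$ pieces, a long calculation shows that the mixed
commutators cancel, and the remaining ones are summed by an identity for
products of Wigner functions.

A shorter route is available from standard representation theory, since these
operators are those of the principal series in the compact picture
\cite[Ch.~VII]{Knapp}. One shows that the Iwasawa decomposition is a
diffeomorphism, lifts it to the covering group $\overline{SL}(n,\R)$, extends
functions from $Spin(n)$ to that group, and differentiates the induced action.
Buttcane and Miller \cite{BM} work out this approach for $SL(3,\R)$ in the
basis of Wigner functions. The vector field parts of the operators also occur
in the full symmetric Toda system. There Chernyakov, Sharygin and Sorin
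\cite{CSS} find their commutators by differentiating the coefficients and
applying the Nijenhuis identity. Chernyakov, Sharygin and Talalaev \cite{CST}
obtain them from the group action defined by Gram-Schmidt orthogonalization.

The present proof shares with these works the classical splitting of a matrix
into antisymmetric and triangular parts. Its uniqueness step is an
infinitesimal counterpart of the uniqueness of the Gram-Schmidt factorization.
We apply this step directly to differential operators, by means of the usual
gauge transformation law of a covariant derivative. A single matrix identity
then settles both the vector field terms and the parameter terms. The
derivatives in that identity never have to be evaluated, and no noncompact
group has to be constructed, factorized or represented.

Sections 2 and 3 fix the notation, and Section 4 contains the entire proof of
the formula. Section 5 gives the matrix elements and shows that all
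irreducible representations are reached. For the latter point \cite{SS} quotes
Harish-Chandra; we include a proof.

\section{$Spin(n)$ manifold and the representation space}

Let $n\ge2$, and let $x\mapsto g(x)$ be the double covering
$Spin(n)\to SO(n)$. We regard $g$ as a matrix valued function on $Spin(n)$.
The generators will act on smooth complex functions, a dense subspace of
$\mathcal L^2(Spin(n))$ that contains both tensorial and spinorial functions.
In terms of the matrix units $E_{ab}$, put
\[
A_{ab}=E_{ab}-E_{ba},\qquad S_{ab}=E_{ab}+E_{ba}-\tfrac2n\delta_{ab}\mathbf 1 .
\]
The two sets of rotation generators are
\begin{equation}\label{MK}
M_{ab}f(x)=-i\frac{d}{dt}f(e^{-tA_{ab}}x)\Big|_{t=0},\qquad
K_{ab}f(x)=\frac{d}{dt}f(xe^{tA_{ab}})\Big|_{t=0},
\end{equation}
with the exponentials taken in $Spin(n)$.

We write $V(h)$ for the derivative of a function $h$ along a vector field $V$.
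The $K_{cd}$ with $c>d$ form a basis of each tangent space, so every real
vector field has a unique expansion $V=\sum_{c>d}v_{cd}K_{cd}$. Since
$K_{cd}(g)=gA_{cd}$, its coefficients are
\begin{equation}\label{frame}
v_{cd}=\big(g^{-1}V(g)\big)_{cd},\qquad c>d ,
\end{equation}
and the matrix $g^{-1}V(g)$ is antisymmetric.

\section{$sl(n,\R)$ algebra and its contraction}

The $sl(n,\R)$ commutation relations are those of the matrices $-iA_{ab}$ and
$-iS_{ab}$, in the roles of $M_{ab}$ and $T_{ab}$ respectively:
\begin{equation}\label{rel}
\begin{aligned}
{}[M_{ab},M_{cd}]&=i(\delta_{ac}M_{bd}+\delta_{ad}M_{cb}
 -\delta_{bc}M_{ad}-\delta_{bd}M_{ca}),\\
[M_{ab},T_{cd}]&=i(\delta_{ac}T_{bd}+\delta_{ad}T_{cb}
 -\delta_{bc}T_{ad}-\delta_{bd}T_{ca}),\\
[T_{ab},T_{cd}]&=i(\delta_{ac}M_{db}+\delta_{ad}M_{cb}
 +\delta_{bc}M_{da}+\delta_{bd}M_{ca}).
\end{aligned}
\end{equation}
Replacing $T_{ab}$ by $\pm iT_{ab}$ reverses the sign in the last line and
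gives the $su(n)$ relations. In the contracted algebra the right-hand side of
that line is zero.

The commuting generators of the contracted algebra act as multiplication by
Wigner functions of the symmetric traceless tensor representation,
\[
D_{vw}=\langle v|g^{-1}|w\rangle=\tr(v\,g^{-1}wg).
\]
Here $v,w$ are real symmetric traceless matrices, and the Cartesian index
$(ab)$ stands for $\frac12S_{ab}$. For any constant matrix $X$ we abbreviate
$\hat X=g^{-1}Xg$. Then
\begin{equation}\label{D}
D_{(cd)(ab)}=\tfrac12\big(\hat S_{ab}\big)_{cd}.
\end{equation}

\section{The generalized formula and its proof}

The result of \cite{SS} is the following, with $\{\ ,\ \}$ the anticommutator.

\medskip\noindent
\textbf{Theorem.} \emph{For every $n\ge2$ and all
$\sigma_2,\dots,\sigma_n\in\C$, the operators $M_{ab}$ and
\begin{equation}\label{GGM}
T^\sigma_{ab}=i\sum_{c>d}\{K_{cd},D_{(cd)(ab)}\}
 +i\sum_{c=2}^n\sigma_cD_{(cc)(ab)}
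\end{equation}
satisfy the $sl(n,\R)$ relations \eqref{rel} on all smooth functions on
$Spin(n)$. Consequently $M_{ab}$ and $\pm iT^\sigma_{ab}$ satisfy the $su(n)$
relations.}

\medskip\noindent
\textbf{Proof.} Let vector fields and matrices act on columns of $n$
functions, the former entry by entry. For a real vector field $V$ and a
constant real matrix $X$, the Leibniz rule gives
\begin{equation}\label{gauge}
g^{-1}\circ(V+X)\circ g=V+B(V,X),\qquad B(V,X)=g^{-1}V(g)+\hat X .
\end{equation}
By \eqref{frame}, \emph{exactly one} vector field makes $B(V,X)$ upper
triangular, namely
\[
V_X=-\sum_{c>d}\hat X_{cd}K_{cd}.
\]
Put $B_X=B(V_X,X)$. This matrix has the same diagonal as $\hat X$.

Constant matrices commute with vector fields, so
$[V_X+X,V_Y+Y]=[V_X,V_Y]+[X,Y]$. Conjugate this equality as in \eqref{gauge}
and cancel $[V_X,V_Y]$ from both sides:
\begin{equation}\label{key}
V_X(B_Y)-V_Y(B_X)+[B_X,B_Y]=B\big([V_X,V_Y],[X,Y]\big).
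\end{equation}
The left-hand side is upper triangular, so uniqueness forces
\[
[V_X,V_Y]=V_{[X,Y]} .
\]
The matrix $[B_X,B_Y]$ has zero diagonal, so the diagonal of \eqref{key} reads
\[
V_X(\hat Y_{cc})-V_Y(\hat X_{cc})=\widehat{[X,Y]}_{cc}.
\]
These two equalities say that, for any complex numbers $\lambda_c$, the scalar
operators
\begin{equation}\label{pi}
\pi_\lambda(X)=V_X+\sum_{c=1}^n\lambda_c\hat X_{cc}
\end{equation}
obey $[\pi_\lambda(X),\pi_\lambda(Y)]=\pi_\lambda([X,Y])$. They are linear in
$X$, and thus form a representation.

It remains to recognize the generators. For antisymmetric $X$ the matrix $B_X$
is both antisymmetric and triangular, hence zero. Thus $V_X(g)=-Xg$, and
comparison with \eqref{MK} gives $M_{ab}=-i\pi_\lambda(A_{ab})$.

For $X=S_{ab}$ write $u_{cd}=D_{(cd)(ab)}$, so that $u=\frac12\hat X$ is
symmetric and traceless. From $K_{cd}(u)=[u,A_{cd}]$ we get
$K_{cd}(u_{cd})=u_{cc}-u_{dd}$. The sum of these terms over $c>d$ is
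$\sum_c(2c-n-1)u_{cc}=\sum_c2(c-1)u_{cc}$. Therefore \eqref{GGM} equals
\begin{equation}\label{GGM2}
T^\sigma_{ab}=2i\sum_{c>d}u_{cd}K_{cd}
 +i\sum_{c=2}^n(\sigma_c+2c-2)\,u_{cc}=-i\pi_\lambda(S_{ab}),
\end{equation}
where $\lambda_1=0$ and $\lambda_c=1-c-\frac12\sigma_c$ for $c\ge2$. So
$M_{ab}$ and $T^\sigma_{ab}$ represent $-iA_{ab}$ and $-iS_{ab}$, and
\eqref{rel} follows. \hfill$\square$

\medskip
One convention deserves a comment. The $K$ operators are introduced in
\cite{SS} as Hermitian ones, whereas the prefactor $i$ in \eqref{GGM} and the
Casimir form of the formula given there require the anti-Hermitian choice
\eqref{MK}. The theorem covers either reading: with the Hermitian $-iK_{cd}$
in place of $K_{cd}$, the right-hand side of \eqref{GGM} becomes the $su(n)$
generator $-iT^{i\sigma}_{ab}$.

Two alternative forms of the formula appear in \cite{SS}. The first is
\eqref{GGM2}. For the second, let $\Omega_c=-\sum_{e<d\le c}K_{de}^2$ be the
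Casimir operator of the $so(c)$ subalgebra of the $K$ operators. The relation
$K_{de}(u)=[u,A_{de}]$ gives
\begin{equation}\label{der}
K_{cd}(u_{cc})=-2u_{cd}\quad(d\ne c),\qquad K_{de}(u_{cc})=0\quad(d,e\ne c).
\end{equation}
Since $[K^2,h]=\{K,K(h)\}$ for a function $h$, we have
$[\Omega_c,u_{cc}]=2\sum_{d<c}\{K_{cd},u_{cd}\}$. Hence
\begin{equation}\label{GGM3}
T^\sigma_{ab}=i\sum_{c=2}^n\Big(\tfrac12[\Omega_c,D_{(cc)(ab)}]
 +\sigma_cD_{(cc)(ab)}\Big),
\end{equation}
a sum of $n-1$ expressions of the type \eqref{GM}.

\section{Application -- matrix elements and irreducible representations}

Let $J$ run over the irreducible representations of $Spin(n)$. The functions
$|Jkm\rangle=\sqrt{\dim J}\,D^J_{km}(x^{-1})$ form an orthonormal basis of
$\mathcal L^2(Spin(n))$. Their linear span $\F$ is closed under products and
under the $K_{cd}$, so it is invariant under $\pi_\lambda$. Take $k$ to be a
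Gel'fand-Tsetlin label for the chain $Spin(n)\supset\dots\supset Spin(2)$.
Then each $\Omega_c$ is diagonal, with eigenvalue $\Omega_c(J,k)$. The
Clebsch-Gordan series gives
\[
\langle J'k'm'|D_{vw}|Jkm\rangle=\sqrt{\frac{\dim J}{\dim J'}}\,
\sum_\beta C^{\beta}_{mwm'}\,\overline{C^{\beta}_{kvk'}} ,
\]
where $C^\beta_{mwm'}=\langle J'\beta m'|Jm\otimes w\rangle$ and $\beta$ counts
the copies of $J'$ in the tensor product.

The unit vectors adapted to the chain are
\[
v_c=\frac{\diag(-1,\dots,-1,c-1,0,\dots,0)}{\sqrt{c(c-1)}},\qquad
\sqrt{\tfrac{c-1}{c}}\;v_c=(cc)+\frac1c\sum_{d>c}(dd),
\]
with the entry $c-1$ in position $c$. By \eqref{der}, $\Omega_c$ commutes with
$D_{(dd)w}$ for $d>c$. Define $\tilde\sigma_c$ recursively by
$2\sigma_c=\tilde\sigma_c+\sum_{d=2}^{c-1}\tilde\sigma_d/d$. Then
\eqref{GGM3}, extended linearly from $(ab)$ to any $w$, yields the closed
expression of \cite{SS}:
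\begin{multline}\label{matrix}
\langle J'k'm'|T_w|Jkm\rangle=\frac i2\sqrt{\frac{\dim J}{\dim J'}}\,
\sum_\beta C^\beta_{mwm'}\\
\times\sum_{c=2}^n\sqrt{\tfrac{c-1}{c}}\,
\big(\Omega_c(J',k')-\Omega_c(J,k)+\tilde\sigma_c\big)\,
\overline{C^\beta_{kv_ck'}} .
\end{multline}

These matrices account for all irreducible representations, in the following
sense.

\medskip\noindent
\emph{Let $W$ be an irreducible complex $sl(n,\R)$ module which decomposes
under $so(n)$ into finite-dimensional representations of $Spin(n)$. Then $W$
is a subquotient of $(\F,\pi_\lambda)$ for some $\sigma_2,\dots,\sigma_n$.}

\medskip\noindent
This covers the $Spin(n)$-finite vectors of every irreducible admissible
representation of the double cover $\overline{SL}(n,\R)$, unitary or not. It
also covers every finite-dimensional irreducible representation of $su(n)$.
The statement is the $sl(n,\R)$ case of Harish-Chandra's subquotient theorem
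\cite{HC}, and it was not used in Section 4. The argument below is a variant
of the classical algebraic one \cite{Lepowsky}, \cite[Ch.~3]{Wallach}.

Let $\mathcal U$ be the complex enveloping algebra of $sl(n,\R)$, $Z$ its
centre, and $\mathfrak n$ the strictly upper triangular matrices. Keeping
$\lambda_1=0$, identify the enveloping algebra of the traceless diagonal
matrices with $\mathcal R=\C[\lambda_2,\dots,\lambda_n]$ by
$H\mapsto\sum_c\lambda_cH_{cc}$. Besides the Poincar\'e-Birkhoff-Witt theorem,
we use three textbook facts \cite{Dixmier,AM}.
\begin{itemize}
\item[(i)] (Schur's lemma.) $Z$ acts by scalars on any irreducible module.
\item[(ii)] (Structure of the centre.) Each $z\in Z$ is congruent modulo
$\mathfrak n\,\mathcal U$ to a unique $\gamma(z)\in\mathcal R$. The map
$\gamma$ is an isomorphism onto the invariants of the shifted Weyl group. Thus
$Z$ is Noetherian and $\mathcal R$ is a finitely generated $Z$-module.
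\item[(iii)] (Artin-Rees lemma.) If $N\subset N'$ are finitely generated
modules over a commutative Noetherian ring and $\mathfrak m$ is an ideal, then
$N\cap\mathfrak m^sN'\subset\mathfrak mN$ for some $s$.
\end{itemize}

First let the $\lambda_c$ be indeterminates. Choose an irreducible $Spin(n)$
subrepresentation $L\subset W$, so that $W$ is a quotient of
$Q=\mathcal U\otimes_{\mathcal U(so(n))}L$. Let $sl(n,\R)$ act on
$P=\mathcal R\otimes\F\otimes L$ by \eqref{pi}, leaving the last factor alone.
The map sending $e\in L$ to the function $x\mapsto x^{-1}e$ commutes with
$so(n)$, and so extends to a module map $j:Q\to P$.

This map is injective. Indeed, let $X_i$ be a basis of the symmetric traceless
matrices, and expand a nonzero $q\in Q$ in ordered monomials in the $X_i$ with
coefficients in $L$. Reading $X_i$ as the function $Y\mapsto\tr(X_iY)$, the
terms of highest degree $r$ define a nonzero $L$-valued polynomial $p(Y)$ on
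the symmetric traceless matrices. The part of $\pi_\lambda(X_i)$ linear in
$\lambda$ is the contracted generator $\tr(X_i\,g\Lambda g^{-1})$, where
$\Lambda$ is the traceless part of $\diag(\lambda_1,\dots,\lambda_n)$. The part
of $j(q)$ of degree $r$ in $\lambda$ is therefore $x^{-1}p(g\Lambda g^{-1})$.
It is nonzero, because every real symmetric matrix is diagonalized by a
rotation. We may thus regard $Q$ as a submodule of $P$.

Next we pass to numerical values of $\lambda$. For upper triangular $X$,
\eqref{pi} gives $(\pi_\lambda(X)f)(1)=\sum_c\lambda_cX_{cc}f(1)$. By (ii),
$(\pi_\lambda(z)f)(1)=\gamma(z)f(1)$ for $z\in Z$. Now $\pi_\lambda(z)$
commutes with the $M_{ab}$, and hence with the translations that they
generate. So $z$ acts on $P$ as multiplication by $\gamma(z)$. Denote the
component of $Spin(n)$ type $L$ by a subscript. As $\F_L$ is
finite-dimensional, $P_L$ is finitely generated over $Z$.

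By (i), an ideal $\mathfrak m\subset Z$ of codimension one annihilates $W$. By
(iii), $Q_L\cap\mathfrak m^sP_L\subset\mathfrak mQ_L$ for some $s$. The image
of the submodule $Q\cap\mathfrak m^sP$ in $W$ thus has no component of type
$L$, and it vanishes because $W$ is irreducible. Hence $W$ is a subquotient of
\[
P/\mathfrak m^sP=(\mathcal R/\mathfrak m^s\mathcal R)\otimes\F\otimes L .
\]
The ring $\mathcal R/\mathfrak m^s\mathcal R$ is finite-dimensional, so it has
a finite chain of ideals with one-dimensional quotients, on each of which the
$\lambda_c$ act as numbers. This gives a finite filtration of
$P/\mathfrak m^sP$ with quotients of the form $(\F,\pi_\lambda)$. Being
irreducible, $W$ is a subquotient of one of them, and the required parameters
are $\sigma_c=2(1-c-\lambda_c)$. \hfill$\square$

\section{Conclusion}

The validity of the generalized Gell-Mann formula reduces to the matrix
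identity \eqref{key}. Its part below the diagonal gives the commutators of the
vector fields, and its diagonal takes care of the parameter terms. This also
accounts for the shape of the formula. The sum runs over $c>d$ because these
are the entries that must be cancelled to make a matrix upper triangular.
There are $n-1$ free parameters because a traceless triangular matrix has that
many independent diagonal entries. Spinorial representations need no separate
treatment, since the proof uses only \eqref{frame} and the Leibniz rule, and
these hold on $Spin(n)$ just as on $SO(n)$.

\end{document}
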